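\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1\ }}{\hfill$\rule{2mm}{2mm}$\par\medskip}
\newcommand{\rs}{Ruzsa-Szemer\'{e}di}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}

\title{Nearly Complete \rs\ Graphs with Few Missing Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Moitra and Sudakov proved that an $n$-vertex graph whose edges can be partitioned into induced matchings of size $r\ge 2$ misses $\Omega(r^{1/2}n^{3/2})$ edges. We show that for fixed $r$ and large $n$ this is tight up to a factor of $2^{O(\sqrt{\log r})}$. It follows that the least number of colors making every $P_4$ rainbow in some graph that misses $Kn^{3/2}$ edges is $n^2/K^{2+o(1)}$. This describes the critical window in a problem of Burr, Erd\H{o}s, Graham and S\'os. We also improve two bounds for matchings of polynomial size. In particular, a shared directional multichannel with two receivers per station can be scheduled in $O(n^{1.661})$ rounds, where the previous exponent was $1.924$.
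\end{abstract}

\section{Introduction}

For integers $n$ and $r\ge2$, let $\mu(n,r)$ denote the smallest number of non-edges in an $n$-vertex graph whose edges can be partitioned into induced matchings of size $r$. Graphs with such a partition are named after Ruzsa and Szemer\'edi \cite{RSz}. Determining $\mu(n,r)$ amounts to finding the largest possible number of matchings for given $n$ and $r$, which is the main combinatorial problem raised by Alon, Moitra and Sudakov \cite{AMS}. For fixed $r$ it is also the matching case of the induced decomposition problem of Bondy and Szwarcfiter \cite{BS}, see also \cite{CT}. A theorem of Frankl and F\"uredi \cite{FF} implies that $\mu(n,r)=o(n^2)$ for fixed $r$. In the other direction, it is proved in \cite{AMS} that
\begin{equation}\label{eq:lower}
\mu(n,r)\ \ge\ \Big(\frac{1}{2\sqrt2}-o(1)\Big)\,r^{1/2}n^{3/2}.
\end{equation}
The same paper constructs, for every $\eta>0$ and infinitely many $n$, graphs that miss at most $n^{3/2+\eta}$ edges and decompose into $n^{2-\Omega(\eta^3)}$ induced matchings. This explains the exponent of $n$ in (\ref{eq:lower}), but leaves open whether the dependence on $r$ is correct.

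Our main result is that both exponents in (\ref{eq:lower}) are correct.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ so that for every $r\ge2$ and every $n\ge n_0(r)$,
\[
\mu(n,r)\ \le\ 2^{C\sqrt{\log r}}\;r^{1/2}n^{3/2}.
\]
\end{theorem}

A closely related function was introduced by Burr, Erd\H{o}s, Graham and S\'os \cite{BEGS}. Let $\chi_S(n,e,P_4)$ be the least number of colors in an edge coloring of an $n$-vertex graph with at least $e$ edges in which every path on four vertices is rainbow. They asked whether $\Omega(n^2)$ colors are needed when only $n^{2-\epsilon}$ edges are missing. Li, Ning and Xie \cite{LNX} deduced from \cite{AMS} that the answer is negative for $\epsilon<1/2$, and Yang \cite{Ya} showed that it is positive for $\epsilon\ge1/2$. The transition thus begins at $n^{3/2}$ missing edges, and Theorem~\ref{t:main} gives its rate.

\begin{corollary}\label{c:begs}
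There is an absolute constant $C'$ so that for every $K\ge2$ and every $n\ge n_0(K)$,
\[
\frac{n^2}{272K^2}\ \le\ \chi_S\Big(n,\binom n2-\lfloor Kn^{3/2}\rfloor,P_4\Big)\ \le\ 2^{C'\sqrt{\log K}}\,\frac{n^2}{K^2}.
\]
\end{corollary}

We also consider matchings of polynomial size. Here we improve the known bounds, but do not determine the exponents. The next result replaces the cubic saving of \cite{AMS,LNX} by a quadratic one.

\begin{theorem}\label{t:poly}
For every $0<\eta<1/2$ and all large $n$ there is an $n$-vertex graph that misses at most $n^{3/2+\eta}$ edges and decomposes into at most $n^{2-\eta^2/5}$ induced matchings.
\end{theorem}

Finally, let $\tau(n)$ be the least total number of induced matchings needed to decompose two graphs that partition the edges of $K_{n,n}$, where each matching is induced in its own graph. This is the number of rounds needed on the shared directional multichannel of Birk, Linial and Meshulam \cite{BLM} with two receivers per station. It is shown in \cite{AMS} that $\Omega(n^{4/3})\le\tau(n)\le O(n^{2-\delta})$ with $\delta>0.076$, and the correct exponent is left there as an open problem. We obtain $\delta>0.339$.

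\begin{theorem}\label{t:two}
For every $n$, $\ \tau(n)\le 10\,n^{\log_2\sqrt{10}}=O(n^{1.661})$.
\end{theorem}

The paper is organized as follows. Section~\ref{s:lift} states a lifting theorem, which turns small \rs\ graphs into large, nearly complete ones, and gives a first example. In Section~\ref{s:apply} we apply it to prove Theorem~\ref{t:main} and Corollary~\ref{c:begs}. The lifting theorem itself is proved in Section~\ref{s:proof}. Section~\ref{s:codes}, which can be read independently, contains the proofs of Theorems~\ref{t:poly} and~\ref{t:two}, and Section~\ref{s:summary} is a summary.

\section{From small graphs to nearly complete graphs}\label{s:lift}

\subsection{Background and notation}

\paragraph{General notation}
We write $[L]=\{1,\dots,L\}$. Logarithms are in base $2$, and $\|\cdot\|$ is the Euclidean norm. A bipartite graph with $L$ vertices on each side is identified with a subset of $[L]\times[L]$.

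\paragraph{Induced matchings}
A \emph{cross pair} of a matching consists of two vertices that lie in different edges of it. The matching is \emph{induced} in a graph $G$ if none of its cross pairs is an edge of $G$. A graph \emph{decomposes} into induced matchings if they partition its edge set. Such a decomposition restricts to every induced subgraph.

\paragraph{Covers}
An $(L,T,\Delta,s)$-\emph{cover} is a list of bipartite graphs $\Gamma_1,\dots,\Gamma_T\subseteq[L]\times[L]$ with two properties. Every pair in $[L]\times[L]$ belongs to at least one and at most $\Delta$ of the graphs. Every $\Gamma_t$ decomposes into matchings of size at least $s$ that are induced in $\Gamma_t$.

\subsection{A lifting theorem}

\begin{theorem}\label{t:lift}
Let $r\ge2$, and suppose that there is an $(L,T,\Delta,s)$-cover with $s\ge8\Delta r$. Then for all sufficiently large $n$,
\[
\mu(n,r)\ \le\ 1300\,\Delta T\sqrt L\;n^{3/2}.
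\]
\end{theorem}

The proof is given in Section~\ref{s:proof}, and the idea is as follows. Replace every vertex of $\Gamma_t$ by a set of $N\approx n/L$ vertices. We place $N^2$ copies of $\Gamma_t$ on these sets. Above an edge of $\Gamma_t$ the copies use each of the $N^2$ available pairs exactly once, while above a non-edge they use only $N^{3/2}$ distinct pairs. Forbidding the latter pairs makes all matchings in all copies induced, at a cost of $O(L^2N^{3/2})=O(\sqrt L\,n^{3/2})$ non-edges. The gain is that all the matchings of $\Gamma_t$ share the same non-edges.

\subsection{Applying Theorem~\ref{t:lift} - an example}\label{s:example}

Take $L=8r$ and let $\Gamma_t=\{(i,j):j-i\equiv t \pmod L\}$ for $t\in[L]$. Each $\Gamma_t$ is a perfect matching, so this is an $(L,L,1,8r)$-cover, and we get
\[
\mu(n,r)=O(r^{3/2}n^{3/2}).
\]
Here every graph contains a single matching, and nothing is shared. To reach $r^{1/2+o(1)}$ we need a cover by only $r^{o(1)}$ graphs that still has $L=r^{1+o(1)}$.

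\section{Applying Theorem~\ref{t:lift} to prove Theorem~\ref{t:main} and Corollary~\ref{c:begs}}\label{s:apply}

\subsection{Proof of Theorem~\ref{t:main}}

The graph in the next lemma is the geometric version of the construction of Ruzsa and Szemer\'edi \cite{RSz} and Behrend \cite{Be} given by Alon and Shraibman \cite{AS}: one fixes the distance between two grid points and labels the pair by its midpoint. We include the argument, since we need every matching to be large.

\begin{lemma}\label{l:cover}
For every integer $k\ge1$ there is an $(L,T,T,s)$-cover with $L=2^{k^2}$, $T=2^{5k}$ and $s=L/2^{4k+1}$.
\end{lemma}

\begin{proof}
Identify $[L]$ with the grid $[2^k]^k$.

\paragraph{The matchings}
Classify the pairs $(u,v)$ of grid points according to $a=\|u-v\|^2$ and $z=u+v$. Every class is a matching, as $u$ and $z$ determine $v$. If $(u,v)$ and $(u',v')$ are distinct pairs in the class of $(a,z)$, then the parallelogram law for the vectors $2u-z$ and $2u'-z$ gives
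\[
\|u-v'\|^2=\|u+u'-z\|^2=a-\|u-u'\|^2<a.
\]
Thus the class is induced in the bipartite graph of all pairs at squared distance $a$.

\paragraph{Choosing the distance}
There are at most $k4^k\le2^{3k}$ values of $a$ and at most $2^kL$ values of $z$. The classes of size less than $s$ therefore contain fewer than $2^{4k}Ls=L^2/2$ pairs. Hence, for some $a$, the classes with this value of $a$ and size at least $s$ form a graph $\Gamma$ with at least $pL^2$ edges, where $p=2^{-3k-1}$.

\paragraph{Covering all pairs}
Let $\Gamma_1,\dots,\Gamma_T$ be independent copies of $\Gamma$, each obtained by permuting the two sides independently and uniformly at random. Since $pT=2^{2k-1}>2\ln L$, a given pair is missed by all of them with probability at most $e^{-pT}<L^{-2}$. With positive probability no pair is missed.
\end{proof}

Put $\rho=\sqrt{\log r}\ge1$ and $k=\lceil\rho\rceil+10$. The cover of Lemma~\ref{l:cover} has $\Delta=T$, and
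\[
\frac{s}{8\Delta}=2^{k(k-9)-4}\ge2^{\rho^2}=r,\qquad
\Delta T\sqrt L=2^{10k+k^2/2}\le r^{1/2}\,2^{21\rho+171}.
\]
Theorem~\ref{t:main} now follows from Theorem~\ref{t:lift}.

\subsection{Proof of Corollary~\ref{c:begs}}

\paragraph{The upper bound}
Let $R=K^22^{-4C\sqrt{\log K}}$, where $C$ is the constant of Theorem~\ref{t:main}. We show that $n^2/R$ colors suffice. If $R<2$, give all edges of $K_n$ distinct colors. Otherwise let $r=\lfloor R\rfloor$. As $\log r\le2\log K$, we have $2^{C\sqrt{\log r}}r^{1/2}\le K$. So there is a graph missing at most $Kn^{3/2}$ edges that decomposes into at most $n^2/(2r)\le n^2/R$ induced matchings. Give each matching its own color. Any two edges of a $P_4$ intersect or are joined by an edge, so every $P_4$ is rainbow.

\paragraph{The lower bound}
This is the counting argument of \cite{AMS}, in the form used in \cite{Ya} for $K=1$. Suppose that $G$ misses at most $Kn^{3/2}$ edges and is colored so that every $P_4$ is rainbow. Delete the vertices having more than $8K\sqrt n$ non-neighbors. There are at most $n/4$ of them, so for large $n$ the remaining graph $G'$ has at least $n^2/4$ edges and minimum degree at least $3$. Any two edges of $G'$ that intersect or are joined by an edge lie in a common $P_4$. Hence the color classes in $G'$ are induced matchings. Let $s_1,\dots,s_t$ be their sizes.

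Count the pairs $(v,e)$ in which $e$ is an edge of $G'$ and $v$ lies in another edge of the same color. Both ends of $e$ are non-neighbors of $v$, so
\[
\sum_i2s_i(s_i-1)\le n\cdot\tfrac12(8K\sqrt n)^2=32K^2n^2 .
\]
Thus $\sum s_i^2\le17K^2n^2$, and by the Cauchy-Schwarz inequality
\[
t\ge\frac{(n^2/4)^2}{17K^2n^2}=\frac{n^2}{272K^2}.
\]

\section{Proof of Theorem~\ref{t:lift}}\label{s:proof}

We first lift a single graph. We then use the lifts to cover almost all pairs of vertices by matchings, and finally turn the covering into a decomposition.

To obtain matchings of size exactly $r$, we carry a cyclic symmetry through the construction. An \emph{$r$-set} is a finite set equipped with a permutation, always denoted $\sigma$, all of whose cycles have length $r$. A map between $r$-sets is \emph{equivariant} if it commutes with $\sigma$. Any two $r$-sets of the same size admit an equivariant bijection.

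\subsection{Lifting one graph}

The next lemma is an elementary form of the standard representation of a graph by operators that anticommute on edges and commute on non-edges. Coordinates indexed by all zero-one vectors are used in a similar spirit in the secret sharing schemes of Applebaum and Arkis \cite{AA}.

\begin{lemma}\label{l:one}
Let $\Gamma\subseteq[L]\times[L]$, let $q$ be a positive multiple of $r$, and put $D=2^L$ and $N=q^D$. Let $X_1,\dots,X_L,Y_1,\dots,Y_L$ be $r$-sets of size $N$. There are an $r$-set $W$ and equivariant maps $x_i:W\to X_i$ and $y_j:W\to Y_j$, for $i,j\in[L]$, with the following properties.
\begin{enumerate}
\item If $(i,j)\in\Gamma$, then $w\mapsto(x_i(w),y_j(w))$ is a bijection from $W$ to $X_i\times Y_j$.
\item For every other pair $f,g$ of distinct maps among these $2L$ maps, $(f(w),g(w))$ takes at most $N^{3/2}$ values as $w$ ranges over $W$.
\end{enumerate}
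\end{lemma}

\begin{proof}
Let $U=\F_2^{L+1}$, so that $|U|=2D$, and let $W$ be the set of all functions $w:U\to\Z_q$. The permutation $\sigma$ adds $q/r$ to $w(0)$ and leaves the other values unchanged.

\paragraph{The maps}
For $i\in[L]$ let $H_i=\{u\in U:u_i=0\}$, and let $x_i(w)$ be the restriction of $w$ to $H_i$. For $j\in[L]$ let $\gamma_j\in U$ have last coordinate $1$, and have $i$th coordinate $1$, for $i\in[L]$, exactly when $(i,j)\in\Gamma$. The sets $\{u,u+\gamma_j\}$ form a partition $P_j$ of $U$ into $D$ pairs. Let $y_j(w)$ be the list of the sums $w(u)+w(u+\gamma_j)$ over these pairs.

These maps take values in $\Z_q^{H_i}$ and $\Z_q^{P_j}$, each of size $N$. Let $\sigma$ act on them by adding $q/r$ to the coordinate indexed by $0$ and by $\{0,\gamma_j\}$, respectively. They become $r$-sets, and the maps become equivariant. We identify them equivariantly with $X_i$ and $Y_j$.

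\paragraph{Edges}
If $(i,j)\in\Gamma$, then every pair of $P_j$ has exactly one element in $H_i$. Hence $x_i(w)$ and $y_j(w)$ determine $w$. Since $|W|=N^2$, the first property follows.

\paragraph{Non-edges}
In each of the three remaining cases, $f(w)$ leaves at most $q^{D/2}=N^{1/2}$ possibilities for $g(w)$.
\begin{itemize}
\item If $(i,j)\notin\Gamma$, then $H_i$ is a union of $D/2$ pairs of $P_j$. So $x_i(w)$ determines $D/2$ of the $D$ coordinates of $y_j(w)$.
\item If $i\ne i'$, then $|H_i\cap H_{i'}|=D/2$. So $x_i(w)$ determines $D/2$ of the $D$ coordinates of $x_{i'}(w)$.
\item Let $j\ne j'$. If $\gamma_j=\gamma_{j'}$, then $y_j(w)$ determines $y_{j'}(w)$. Otherwise $\gamma_j$ and $\gamma_{j'}$ span a subgroup of order $4$, which has $D/2$ cosets. Each coset corresponds to two coordinates of $y_j(w)$ and two coordinates of $y_{j'}(w)$, and both couples add up to the sum of $w$ over the coset. Given $y_j(w)$, this leaves at most $q$ possibilities per coset.
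\end{itemize}
This proves the second property.
\end{proof}

\subsection{Covering almost all pairs}

Fix a cover as in Theorem~\ref{t:lift}. Let $V$ be an $r$-set of size $r\lfloor n/r\rfloor$. The remaining vertices, fewer than $r$, will be isolated. Call a pair of vertices of $V$ \emph{proper} if they lie in different cycles of $\sigma$. The permutation $\sigma$ partitions the proper pairs into \emph{orbits}, each of size exactly $r$.

\begin{lemma}\label{l:all}
There are a family $\cM$ of matchings on $V$, possibly with repetitions, and a set $S$ of proper pairs that is a union of orbits, such that the following hold.
\begin{enumerate}
\item Each $M\in\cM$ has at least $8\Delta r$ edges, and its vertices lie in distinct cycles.
\item Every orbit meets at most $4\Delta$ members of $\cM$. All but $O_{r,L}(n)$ pairs of vertices of $V$ belong to an orbit that meets some member.
\item If $a,b$ form a cross pair of some $M\in\cM$, then $\{a,b\}$, $\{a,\sigma b\}$ and $\{\sigma a,b\}$ are in $S$.
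\item $|S|\le240\,T\sqrt L\,n^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_1\ge2r$ be a sufficiently large constant depending on $r$ and $L$.

\paragraph{The blocks}
Starting with $V$, repeatedly split every block $B$ having at least $n_1$ vertices into two unions of cycles $B',B''$, where $|B'|\le|B''|\le|B'|+r$. At most $n_1n$ pairs lie inside the final blocks. Every other pair is separated by exactly one split.

There are at most $2^h$ blocks at depth $h$, each with at most $\lceil\lfloor n/r\rfloor/2^h\rceil$ cycles. A block that is split has at least two cycles, and hence at most $2n/2^h$ vertices. Summing over the blocks that are split,
\begin{equation}\label{eq:blocks}
\sum_B|B|^{3/2}\le\sum_{h\ge0}2^h(2n/2^h)^{3/2}\le10\,n^{3/2}.
\end{equation}

\paragraph{The matchings}
Consider a split $B=B'\cup B''$. Let $q$ be the largest multiple of $r$ with $Lq^D\le|B'|$, where $D=2^L$, and put $N=q^D$. If $n_1$ is large enough, then $q$ is large and $|B''|\le L(q+r)^D+r\le2LN$. So each of $B'$ and $B''$ is the union of two, possibly overlapping, $\sigma$-invariant sets of size $LN$. Partition each of these four sets into $L$ invariant parts of size $N$.

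There are four ways to choose one set in $B'$ and one in $B''$. For each of them, call the parts $X_1,\dots,X_L$ and $Y_1,\dots,Y_L$, and apply Lemma~\ref{l:one} to each of $\Gamma_1,\dots,\Gamma_T$. In each application choose one element $w$ from every cycle of $W$. For every chosen $w$, and every matching $M_0$ in the decomposition of $\Gamma_t$, add to $\cM$ the matching
\[
\big\{\{x_i(w),y_j(w)\}:(i,j)\in M_0\big\}.
\]
Its vertices lie in distinct parts, which gives property 1.

If $(i,j)\in\Gamma_t$, then the bijection in Lemma~\ref{l:one} is equivariant. Hence each orbit in $X_i\times Y_j$ meets exactly one of the matchings added in this application. An orbit between $B'$ and $B''$ is relevant to between one and four choices of the two sets, and for each such choice to between $1$ and $\Delta$ of the graphs. This gives property 2.

\paragraph{The forbidden pairs}
Let $S_0$ consist of the pairs $\{f(w),g(w)\}$, over all the applications of Lemma~\ref{l:one}, all $w\in W$, and all $f,g$ as in the second property of that lemma. These pairs are proper, and $S_0$ is invariant under $\sigma$. Since $M_0$ is induced in $\Gamma_t$, all cross pairs of members of $\cM$ are in $S_0$. A block $B$ contributes at most
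\[
4T\binom{2L}{2}N^{3/2}\le8TL^2(|B|/L)^{3/2}=8T\sqrt L\,|B|^{3/2}
\]
pairs, so $|S_0|\le80\,T\sqrt L\,n^{3/2}$ by (\ref{eq:blocks}). Let $S$ consist of $\{a,b\}$, $\{a,\sigma b\}$ and $\{\sigma a,b\}$ for all $\{a,b\}\in S_0$. This is a union of orbits satisfying properties 3 and 4.
\end{proof}

\subsection{From a covering to a decomposition}

Let $\cM$ and $S$ be as in Lemma~\ref{l:all}. Call $M\in\cM$ \emph{good} if at least half of its edges are outside $S$, and \emph{bad} otherwise. Let $\mathcal O$ be the set of orbits outside $S$ that meet a good matching, and let $G$ be the graph whose edge set is their union. Note that the edges of any one member of $\cM$ lie in distinct orbits.

\paragraph{The missing edges}
The number of orbits outside $S$ that meet a bad matching is at most
\[
\sum_{M\text{ bad}}|M\setminus S|\le\sum_{M\in\cM}|M\cap S|\le4\Delta\,|S|/r .
\]
Together with the isolated vertices, $G$ therefore misses at most
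\[
(4\Delta+1)|S|+O_{r,L}(n)\le1300\,\Delta T\sqrt L\,n^{3/2}
\]
edges when $n$ is large.

\paragraph{Assigning the orbits}
Every good matching meets at least $4\Delta r$ orbits of $\mathcal O$, and every orbit meets at most $4\Delta$ matchings. So any $p$ good matchings meet at least $pr$ orbits of $\mathcal O$. By Hall's theorem we can assign to each good matching $r$ orbits of $\mathcal O$ that meet it, using no orbit twice. Assign each remaining orbit of $\mathcal O$ to some good matching that meets it.

\paragraph{The induced matchings}
Fix a good matching $M$, and let $e_1,\dots,e_b$ be its edges in the orbits assigned to it, so that $b\ge r$. List all the edges of these orbits in the order
\[
e_1,\dots,e_b,\ \sigma e_1,\dots,\sigma e_b,\ \dots,\ \sigma^{r-1}e_1,\dots,\sigma^{r-1}e_b,
\]
and cut the list into $b$ intervals of length $r$. As $r\le b$, two edges in one interval have the form $\sigma^he_i$ and $\sigma^{h'}e_{i'}$, with $i\ne i'$ and $|h-h'|\le1$. They are disjoint by property 1. By property 3 and the invariance of $S$, all four pairs between them are in $S$, and thus are not edges of $G$. Every interval is therefore an induced matching of size $r$. Over all good matchings the intervals partition the edges of $G$, and Theorem~\ref{t:lift} follows.

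\section{Matchings of polynomial size}\label{s:codes}

Both proofs in this section start from the coding construction of \cite{AMS}, in which the two ends of an edge exchange the coordinates marked by a codeword. There the non-edges are all the pairs that agree in many coordinates. We forbid only the pairs that agree on the support of a codeword. This allows us to use a binary alphabet, and to decompose the forbidden pairs efficiently as well.

For $c,z\in\F_2^\ell$ let $|c|$ be the weight of $c$, and let $cz$ be the coordinatewise product. Given a linear code $\mathcal C\subseteq\F_2^\ell$, define
\[
U_c=\{z:cz=0\},\qquad \Sigma=\bigcup_{c\in\mathcal C\setminus\{0\}}U_c,\qquad W_z=\{cz:c\in\mathcal C\}.
\]
Thus $|U_c|=2^{\ell-|c|}$. If $z\notin\Sigma$, then $c\mapsto cz$ is injective on $\mathcal C$, so $W_z$ is a subspace of size $|\mathcal C|$. In both proofs $\ell=\lceil\log n\rceil$.

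\subsection{Proof of Theorem~\ref{t:poly}}

\paragraph{Choosing the code}
Let $k=\lfloor\eta^2\ell/4\rfloor$, and let $\mathcal C$ be spanned by the all-ones vector $\mathbf 1$ and $k$ independent uniform vectors. A linear combination that involves a random generator is uniform. By Hoeffding's inequality, it has weight less than $(1-\eta)\ell/2$ with probability at most $e^{-\eta^2\ell/2}$. Since $2^{k+1}e^{-\eta^2\ell/2}<1$ for large $\ell$, we can fix a code of dimension $k+1$ that contains $\mathbf 1$ and has minimum weight at least $(1-\eta)\ell/2$.

\paragraph{The graph}
Join $x,y\in\F_2^\ell$ if $x+y\notin\Sigma$. For large $n$, every vertex has at most
\[
|\Sigma|\le2^{k+1}2^{(1+\eta)\ell/2}\le n^{1/2+\eta}
\]
non-neighbors.

\paragraph{The matchings}
Let $z\notin\Sigma$. The subspace $W_z$ contains $z=\mathbf 1z$. Its other nonzero elements are the vectors $cz$ with $c\ne0,\mathbf 1$, and these lie in $U_{c+\mathbf 1}\subseteq\Sigma$. So every coset of $W_z$ induces a perfect matching with $2^k$ edges, all of the form $\{x,x+z\}$. Over all $z\notin\Sigma$ and all cosets, these matchings partition the edges. Their number is at most $2^{2\ell-1-k}\le4n^{2-\eta^2/4}$, which is at most $n^{2-\eta^2/5}$ for large $n$. The subgraph induced on any $n$ vertices is as required.

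\subsection{Proof of Theorem~\ref{t:two}}

We may assume that $n\ge2$. Let $\mathcal C$ be a code of dimension $k$, to be chosen later. Partition $\F_2^\ell\times\F_2^\ell$ into the graph $G_1$ of pairs $(x,y)$ with $x+y\notin\Sigma$ and the graph $G_2$ of pairs with $x+y\in\Sigma$.

\paragraph{The first graph}
For $z\notin\Sigma$ and a coset $A$ of $W_z$, take the matching $\{(x,x+z):x\in A\}$. If $x,x'\in A$ are distinct, then $x+x'=cz$ for a nonzero codeword $c$, and
\[
x+(x'+z)=z+cz\in U_c .
\]
So the matching is induced in $G_1$. This decomposes $G_1$ into at most $4^\ell/2^k$ induced matchings.

\paragraph{The second graph}
Fix $z\in\Sigma$. Let $Z$ be the set of its zero coordinates, and let $\mathcal C_z$ be the nonempty set of nonzero codewords supported in $Z$. Say that two distinct vectors of $\F_2^Z$ are in conflict if they agree on the support of some $c\in\mathcal C_z$. Each vector is in conflict with fewer than
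\[
d_z=\sum_{c\in\mathcal C_z}2^{|Z|-|c|}
\]
others. Hence $\F_2^Z$ can be colored with $d_z$ colors so that conflicting vectors get different colors. Classify the edges $(x,x+z)$ by the restriction of $x$ to the complement of $Z$, and by the color of its restriction to $Z$.

Suppose that $(x,x+z)$ and $(x',x'+z)$ are distinct edges in one class. Then $w=x+x'$ is nonzero and supported in $Z$. If $z+w\in U_c$ for a nonzero codeword $c$, then $z\in U_c$ and $w\in U_c$, because $z$ and $w$ have disjoint supports. This means that $c\in\mathcal C_z$ and that the restrictions of $x$ and $x'$ to $Z$ are in conflict, which is impossible. Thus $z+w\notin\Sigma$, and every class is an induced matching of $G_2$. The total number of classes is at most
\begin{equation}\label{eq:second}
\sum_{z\in\Sigma}2^{\ell-|Z|}d_z=\sum_{c\in\mathcal C\setminus\{0\}}\ \sum_{z\in U_c}2^{\ell-|c|}=\sum_{c\in\mathcal C\setminus\{0\}}4^{\ell-|c|}.
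\end{equation}

\paragraph{Choosing the code}
Let $k=\lfloor\frac\ell2\log\frac85\rfloor$, and pick $k$ independent uniform generators. Each nontrivial linear combination $c$ of them is uniform, so the expectation of $4^{\ell-|c|}$ is $(5/2)^\ell$. Fix generators for which the sum of $4^{\ell-|c|}$ over all nontrivial combinations is at most $2^k(5/2)^\ell\le10^{\ell/2}$. They are linearly independent, since a vanishing combination would contribute $4^\ell>10^{\ell/2}$. Let $\mathcal C$ be their span.

\paragraph{Conclusion}
The graph $G_1$ requires at most $4^\ell/2^k\le2\cdot10^{\ell/2}$ matchings, and by (\ref{eq:second}) the graph $G_2$ requires at most $10^{\ell/2}$. Restricting to $n$ vertices on each side, and using $2^\ell<2n$, we get
\[
\tau(n)\le3\cdot10^{\ell/2}\le10\,n^{\log_2\sqrt{10}}.
\]

\section{Summary}\label{s:summary}

The table lists the upper bounds proved here next to the corresponding lower bounds. In the first two rows $r$ and $K$ are fixed and $n$ is large. The third lower bound follows from the proof of Corollary~\ref{c:begs}, whose counting argument applies whenever $1\le K=o(\sqrt n)$.

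\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
Quantity & Lower bound & Upper bound\\
\hline
$\mu(n,r)$ & $\Omega(r^{1/2}n^{3/2})$ \cite{AMS} & $2^{O(\sqrt{\log r})}\,r^{1/2}n^{3/2}$\\
\hline
$\chi_S$, with $Kn^{3/2}$ edges missing & $\Omega(n^2/K^2)$ & $2^{O(\sqrt{\log K})}\,n^2/K^2$\\
\hline
$\chi_S$, with $n^{3/2+\eta}$ edges missing & $\Omega(n^{2-2\eta})$ & $n^{2-\eta^2/5}$\\
\hline
$\tau(n)$ & $\Omega(n^{4/3})$ \cite{AMS} & $O(n^{1.661})$\\
\hline
\end{tabular}
\end{center}

The first two rows are tight up to factors $r^{o(1)}$ and $K^{o(1)}$. We do not know whether these factors are needed. Theorem~\ref{t:lift} cannot remove them, since that would require graphs of positive density that decompose into induced matchings of linear size, and these do not exist \cite{RSz}. Our proof of Theorem~\ref{t:main} also needs $n$ to be doubly exponential in $r^{1+o(1)}$, because Lemma~\ref{l:one} uses $2^{L+1}$ coordinates. Whether (\ref{eq:lower}) remains nearly tight when $r$ is a power of $n$ is open, as are the exponents in the last two rows.

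\end{document}
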